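\documentclass[10pt]{scrartcl}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[british]{babel}
\setkomafont{sectioning}{\normalcolor\rmfamily\scshape}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title{\Large A short proof of the higher divergence bounds\\ for nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\small
\textbf{Abstract.} Gruber bounded the higher divergence of approximable nilpotent Lie groups by rerouting Young's fillings around the base point at every scale. We prove his theorem without rerouting anything. After one left translation, we approximate the cycle up to the scale of the ball to be avoided. What remains has boundedly many simplices, and every simplicial filling of it stays away from the base point.
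\end{abstract}

\section{Introduction}

A loop in $\RR^3$ which lies outside a large ball can be filled outside that ball at little extra cost. Higher divergence measures this cost for cycles of any dimension. It was introduced for Hadamard manifolds by Brady and Farb \cite{BF}, and extended to groups by Abrams, Brady, Dani, Duchin and Young \cite{ABDDY}. Gruber \cite{Gr20} bounded it for the following class of nilpotent Lie groups, which by work of Young \cite{Young} contains the Heisenberg groups and the other jet groups. Throughout, we identify a triangulation with the space it triangulates.

\begin{defi}\label{DefAppr}
Let $G$ be a stratified nilpotent Lie group with dilations $s_t$, and let $\Gamma$ be a uniform lattice with $s_2(\Gamma)\subset\Gamma$. The group $G$ is \emph{$n$-approximable} if it admits the following data:
\begin{enumerate}[\quad 1)]
\item a $\Gamma$-invariant biLipschitz triangulation $\tau$ of $G$ and an $s_2(\Gamma)$-invariant biLipschitz triangulation $\eta$ of $G\times[0,1]$, such that $\iota_0(x)=(x,0)$ and $\iota_1(x)=(s_2(x),1)$ map $\tau$ isomorphically onto subcomplexes of $\eta$;
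\item a $\Gamma$-equivariant, $n$-horizontal Lipschitz map $\phi:\tau\to G$ at bounded distance from the identity;
\item an $s_2(\Gamma)$-equivariant, $n$-horizontal Lipschitz map $\psi:\eta\to G$ with $\psi\circ\iota_0=\phi$ and $\psi\circ\iota_1=s_2\circ\phi$.
\end{enumerate}
\end{defi}

The purpose of this note is a simpler proof of his result.

\begin{MainThm}[Gruber \cite{Gr20}]
Let $G$ be a $(k+1)$-approximable stratified nilpotent Lie group with a left-invariant Riemannian metric. Then
$$\Div^k_G(r)\preccurlyeq r^{k+1}.$$
If moreover $K\in\NN$ and $\mass(s_t(\psi(\Delta)))\precsim t^{K+2}$ for every $(k+2)$-simplex $\Delta$ of $\eta$, then
$$\Div^{k+1}_G(r)\preccurlyeq r^{K+2}.$$
\end{MainThm}

As usual, $\Div^m_G$ is considered for $1\le m\le\dim G-2$; see Remark \ref{RemEnd} for $m=0$. The upper restriction is tacit in \cite{Gr20}, where chains are rerouted in dimensions at most $\dim G-1$. It cannot be dropped, since every filling of a round $(n-1)$-sphere in $\RR^n$ covers its centre.

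The proof in \cite{Gr20} runs Young's multiscale approximation until the cycle vanishes. To keep the result away from the base point, it chooses matching subcomplexes of $\tau$ and $\eta$ homeomorphic to balls, builds two compatible families of chain maps onto their boundaries by induction over the skeleta, and redoes Young's estimates for the modified chains. We need no such subcomplexes or chain maps, and we obtain both bounds from one inequality. Apart from basic facts on stratified groups, the only result we quote is the Federer--Fleming Deformation Theorem.

Our ingredients have the following sources. Proposition \ref{PropAppr} is Young's construction \cite[Sections 3 and 5]{Young}, stopped early, with a support estimate of the kind found in \cite{Gr14,Gr20}. Placing a grid so that its skeleton misses the base point is the method used for $\RR^n$ in \cite[Section 2.3]{ABDDY}. The closest precedent is Gruber's earlier preprint \cite[Section 4]{Gr14}, which adapts that method to Heisenberg groups by translating and dilating a triangulation. It requires the triangulation itself to be horizontal, which Definition \ref{DefAppr} does not provide. Below the middle dimension it also reaches the scale $r$ in a single deformation, whose estimate \cite[Lemma 4.2]{Gr14} treats $s_t$ as $t$-Lipschitz. For $t>1$ this holds in the Carnot--Carath\'eodory metric but not in the Riemannian one. The truncated construction takes the place of that step.

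\subsection*{Illustration of the argument}

Take a loop of length at most $\alpha r$ in $\RR^3$, at distance at least $r$ from the origin. Choose a power of two $t\approx r/100$ and nested cubical grids of side $1,2,4,\dots,t$, placed so that the origin is the centre of a cube of the coarsest grid. Approximating the loop in these grids, one after the other, moves it by less than $r/2$. The last approximation has $O(\alpha)$ edges, so it bounds a sum of squares of side $t$ whose number depends only on $\alpha$. We need not know where these squares lie, because all squares of that grid have distance at least $t/2$ from the origin.

\section{Preliminaries}

\subsection{Higher divergence}

Chains are singular Lipschitz chains with integer coefficients, and $f(c)$ denotes the push-forward of $c$ under $f$. The mass of a chain is the sum of the volumes of its simplices, weighted by the absolute values of the coefficients. For a simplicial chain $c$, we write $\|c\|$ for the sum of these absolute values. Distances to a chain are distances to its image. A chain in $G$ is \emph{$r$-avoidant} if its distance from the base point $1$ is at least $r$.

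\begin{defi}
For $\rho\in(0,1]$ and $\alpha>0$ put
$$\ddiv^m_{\rho,\alpha}(r)=\sup_a\,\inf_b\,\mass(b),$$
where $a$ runs over the $r$-avoidant $m$-cycles of mass at most $\alpha r^m$, and $b$ over the $\rho r$-avoidant chains with $\partial b=a$. The family of these functions is $\Div^m_G$. For an increasing function $f$, the relation $\Div^m_G\preccurlyeq f$ means that there is $\rho>0$ such that for every $\alpha$ there is $A\ge1$ with
$$\ddiv^m_{\rho,\alpha}(r)\le Af(Ar+A)+O(r^m).$$
\end{defi}

Since $\ddiv^m_{\rho,\alpha}$ increases with $\rho$ and $\alpha$, this agrees with the relation in \cite{Gr20}. Note that $A$ may depend on $\alpha$, while $\rho$ may not. For functions, $f\precsim g$ means $f(t)\le Cg(t)+Ct+C$ for some $C$.

\begin{rem}\label{RemSmall}
It suffices to prove such a bound for $r\ge r_0$, with $r_0$ fixed. To see this, use exponential coordinates and choose a Euclidean ball $\{|x|\le R\}$ containing the Riemannian $r_0$-ball. The two metrics are comparable on it. Let $r<r_0$, and apply the radial homotopy
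$$(x,\theta)\mapsto(1-\theta)x+\theta\max\{1,R/|x|\}\,x$$
to an $r$-avoidant $m$-cycle of mass at most $\alpha r^m$. The homotopy is stationary outside the ball and does not decrease $|x|$. Along the cycle its derivative is $O(1/r)$ in $x$ and $O(1)$ in $\theta$. So its track is $cr$-avoidant for a constant $c>0$, has mass $O(\alpha)$, and ends in an $r_0$-avoidant cycle of mass $O(\alpha)$. The bound at $r_0$ now shows that $\ddiv^m_{\min\{c,\rho\},\alpha}$ is bounded on $(0,r_0)$.
\end{rem}

\subsection{Stratified nilpotent Lie groups}

A simply connected nilpotent Lie group $G$ is \emph{stratified} if its Lie algebra is a direct sum $V_1\oplus V_2\oplus\cdots$ with $[V_1,V_i]=V_{i+1}$. The \emph{dilation} $s_t$ is the automorphism of $G$ whose differential multiplies $V_i$ by $t^i$. A Lipschitz map to $G$ is \emph{horizontal} if it is almost everywhere tangent to the left translates of $V_1$. A map on a simplicial complex is \emph{$n$-horizontal} if it is horizontal on all simplices of dimension at most $n$. The dilation $s_t$ multiplies the mass of a horizontal $l$-chain by $t^l$.

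Any two left-invariant Riemannian metrics are biLipschitz equivalent, so the choice affects neither the hypotheses nor the conclusions of the Main Theorem. We choose one for which the $V_i$ are orthogonal, and denote its distance by $d$. For $t\ge1$ the map $s_{1/t}$ is then $\frac1t$-Lipschitz. Hence, for all $x,y\in G$ and all $l$-chains $c$,
\begin{equation}\label{contract}
d(s_t(x),s_t(y))\ge t\,d(x,y)\qquad\text{and}\qquad\mass(s_{1/t}(c))\le t^{-l}\mass(c).
\end{equation}
In the other direction, for every $D$ there is $D'$ such that
\begin{equation}\label{expand}
d(x,y)\le D\quad\Longrightarrow\quad d(s_t(x),s_t(y))\le D't.
\end{equation}
Indeed, the Carnot--Carath\'eodory distance $d_c$, the infimal length of horizontal paths, satisfies $d(s_t(x),s_t(y))\le d_c(s_t(x),s_t(y))=t\,d_c(1,x^{-1}y)$. The function $d_c(1,\cdot)$ is finite and continuous \cite[Chapter 2]{Mont}, so it is bounded on the closed $D$-ball.

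\section{Approximation up to a given scale}

We use the Deformation Theorem \cite{FF} in the form of \cite[Theorem 2.1]{ABDDY}. As $\tau$ and $\eta$ are biLipschitz triangulations, masses and distances may be measured in $G$ and $G\times[0,1]$.

\begin{thm}[Federer--Fleming]\label{ThmFF}
There is a constant $C$ with the following property. If $c$ is an $l$-chain in $\tau$ or in $\eta$ whose boundary is simplicial, then the same complex contains a simplicial $l$-chain $P(c)$ and a Lipschitz $(l+1)$-chain $Q(c)$ with
$$\partial Q(c)=c-P(c),\qquad\|P(c)\|\le C\mass(c),\qquad\mass(Q(c))\le C\mass(c).$$
Both lie in the smallest subcomplex containing $c$, and hence within distance $C$ of $c$.
\end{thm}

In particular $\partial P(c)=\partial c$. From now on we fix the data of Definition \ref{DefAppr} and a dimension $1\le m\le\dim G-2$. The letter $C$ denotes varying constants which depend only on these. Put
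$$\mu(t)=\max\{\mass(s_t\psi(\Delta))\mid\Delta\text{ an $(m+1)$-simplex of }\eta\}.$$
The maximum exists because this mass is constant on each of the finitely many $s_2(\Gamma)$-orbits of simplices. By \eqref{contract},
\begin{equation}\label{mu}
\mu(t')\le(t'/t)^{m+1}\mu(t)\qquad\text{for }t'\le t.
\end{equation}

\begin{prop}\label{PropAppr}
There is $C_0\ge1$ such that for every $m$-cycle $a$ in $G$ and every $t=2^j$, $j\ge0$, there are a simplicial $m$-cycle $z$ in $\tau$ and an $(m+1)$-chain $u$ in $G$ with:
\begin{enumerate}[\quad 1)]
\item $\partial u=s_t\phi(z)-a$,
\item $\|z\|\le C_0\,t^{-m}\mass(a)$,
\item $\mass(u)\le C_0\,(1+t^{-m}\mu(t))\mass(a)$,
\item $u$ lies within distance $C_0t$ of $a$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\le i\le j$ put $a_i=s_{2^{-i}}(a)$, $z_i=P(a_i)$ and $q_i=Q(a_i)$, and let $z=z_j$. By \eqref{contract} we have $\mass(a_i)\le2^{-im}\mass(a)$, which gives 2).

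Let $i<j$. The prism $a_i\times[0,1]$ has boundary $\iota_1(a_{i+1})-\iota_0(a_i)$. Therefore
$$X_i=\iota_0(q_i)+a_i\times[0,1]-\iota_1(q_{i+1})$$
has the simplicial boundary $\iota_1(z_{i+1})-\iota_0(z_i)$. It has mass at most $C2^{-im}\mass(a)$ and lies within distance $C$ of the prism. By Theorem \ref{ThmFF} and \eqref{mu}, the chain $R_i=s_{2^i}\psi(P(X_i))$ satisfies
\begin{gather*}
\partial R_i=s_{2^{i+1}}\phi(z_{i+1})-s_{2^i}\phi(z_i),\\
\mass(R_i)\le C\,2^{-im}\mu(2^i)\mass(a)\le C\,2^{i-j}\,t^{-m}\mu(t)\mass(a).
\end{gather*}
Since $d(\psi(x,\theta),x)\le\Lip(\psi)+d(\phi(x),x)\le C$, the chain $\psi(P(X_i))$ lies within distance $C$ of $a_i$. By \eqref{expand}, $R_i$ lies within distance $C2^i$ of $a$.

It remains to join $a$ to $\phi(z_0)$. The homotopy $h(x,\theta)=x\exp\big(\theta\log(x^{-1}\phi(x))\big)$ from the identity to $\phi$ is locally Lipschitz and $\Gamma$-equivariant, hence Lipschitz. So $E=h(a\times[0,1])-\phi(q_0)$ has boundary $\phi(z_0)-a$, has mass at most $C\mass(a)$, and lies within distance $C$ of $a$. The chain $u=E+\sum_{i<j}R_i$ satisfies 1), 3) and 4).
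\end{proof}

For the cycle $z$ we need only the familiar fact that filling functions are finite; see \cite{FMP} for a general version.

\begin{lem}\label{LemFin}
For every $L$ there is $F(L)<\infty$ such that each simplicial $m$-cycle $z$ in $\tau$ with $\|z\|\le L$ bounds a simplicial chain $w$ with $\|w\|\le F(L)$.
\end{lem}

\begin{proof}
Splitting $z$ along the components of its support gives at most $L$ cycles with connected support and norm at most $L$. Up to translation by $\Gamma$ there are finitely many such cycles. Each of them bounds, because $G$ is contractible and $m\ge1$.
\end{proof}

\section{The proof of the Main Theorem}

Both claims follow from the next estimate, in which horizontality plays no role.

\begin{prop}\label{PropMain}
There is $\rho>0$ such that for every $\alpha>0$ there is $A$ with
$$\ddiv^m_{\rho,\alpha}(r)\le A\,(\mu(r)+r^m)\qquad\text{for all }r\ge2C_0.$$
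\end{prop}

\begin{proof}
Let $S$ be the image under $\phi$ of the $(m+1)$-skeleton of $\tau$. It has measure zero, because $\phi$ is Lipschitz and $m+1<\dim G$. It is closed, because $\phi$ is at bounded distance from the identity and therefore proper. Fix a point $x_0\notin S$ and put
$$\varepsilon=d(x_0,S)>0,\qquad\rho=\min\Big\{\frac12,\ \frac{\varepsilon}{4C_0}\Big\}.$$

Let $r\ge2C_0$ and let $a$ be an $r$-avoidant $m$-cycle with $\mass(a)\le\alpha r^m$. Choose $t=2^j\ge1$ with
$$\frac{r}{4C_0}<t\le\frac{r}{2C_0},$$
and put $p=s_t(x_0)$. The left translate $p\cdot a$ has distance at least $r$ from $p$. Apply Proposition \ref{PropAppr} to $p\cdot a$ and $t$. With $L=C_0(4C_0)^m\alpha$, the resulting chains satisfy
$$\|z\|\le L,\qquad\mass(u)\le C_0\alpha r^m+L\mu(t),\qquad d(p,u)\ge r-C_0t\ge\rho r.$$
By Lemma \ref{LemFin}, $z=\partial w$ for a simplicial chain $w$ with $\|w\|\le F(L)$. Put $v=s_t\phi(w)$. Since $\phi=\psi\circ\iota_0$, we have $\mass(v)\le F(L)\mu(t)$. Since $v$ lies in $s_t(S)$, inequality \eqref{contract} gives
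$$d(p,v)\ge d(s_t(x_0),s_t(S))\ge t\varepsilon\ge\rho r.$$
Finally $\partial(v-u)=p\cdot a$. Hence $b=p^{-1}\cdot(v-u)$ is a $\rho r$-avoidant filling of $a$. As $\mu(t)\le\mu(r)$ by \eqref{mu},
\[
\mass(b)\le C_0\alpha r^m+(L+F(L))\,\mu(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $m=k$, the map $\psi$ is horizontal on the $(m+1)$-simplices, so $\mu(r)=\mu(1)\,r^{k+1}$. For $m=k+1$, the additional hypothesis, applied to one simplex from each orbit, gives $\mu(r)=O(r^{K+2})$ for $r\ge1$. In both cases Proposition \ref{PropMain} and Remark \ref{RemSmall} yield the claim.
\end{proof}

\begin{rem}\label{RemEnd}
For $m=0$ the divergence is defined using cycles $a=x-y$ with $x,y$ on the $r$-sphere \cite{ABDDY}. The same proof applies. The cycle $z=P(s_{1/t}(p\cdot a))$ then has bounded norm, has coefficient sum zero, and lies within distance $4C_0+C$ of $x_0$. There are finitely many such cycles and each of them bounds, which replaces Lemma \ref{LemFin}.
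\end{rem}

\end{document}
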